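\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*),itemsep=2pt,topsep=2pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Lor}{\mathbf L^3}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\tc}{\tilde\chi}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Arg}{Arg}

\title{The Ising weights of isothermic s-embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Affolter, Dellinger, M\"uller, Polly and Smeenk showed that the Ising weights of an isothermic s-embedding lie in a certain subvariety. We prove the converse: positive weights on the square lattice lie in this subvariety if and only if every finite rectangle carries a locally proper isothermic s-embedding with these weights. For doubly periodic weights, the whole lattice carries one. We classify all isothermic congruences with given weights by a spectral parameter and a Lagrangian plane in a four-dimensional symplectic space. The weights turn out to be M\"obius invariants of the Christoffel dual, and the subvariety has a rational parametrization. An explicit example shows that in the converse neither ``finite'' nor ``locally'' can be omitted.
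\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to determine which Ising models on the square lattice are represented by discrete isothermic surfaces, and to find all surfaces that represent a given model. We begin by recalling the two sides of this question.

In statistical mechanics, Chelkak \cite{Che} attaches to a planar Ising model its \emph{s-embeddings}, which are nets of tangential quadrilaterals. Each of them comes from a complex solution of a linear equation, the \emph{propagation equation}, and has a natural lift to Lorentz space. In discrete differential geometry, the \emph{S-isothermic nets} of Bobenko and Pinkall \cite{BP} model isothermic surfaces by touching spheres. Like their smooth counterparts, they are M\"obius invariant and have a Christoffel dual \cite{BHS}.

Affolter, Dellinger, M\"uller, Polly and Smeenk \cite{I} connected the two subjects. They interpreted the lift of an s-embedding as a \emph{null congruence} of spheres, singled out the \emph{isothermic congruences} that correspond to S-isothermic nets, and proved that their Ising weights lie in a subvariety. This is a necessary condition only. They left open whether the subvariety deserves to be called isothermic, and in particular whether every null congruence with such weights is isothermic. They also asked for a parametrization of the subvariety, and pointed out that isothermic congruences are M\"obius invariant while their weights are not. In the sequel \cite{II} they found, for maximal surfaces, a one-parameter family of s-embeddings with constant weights.

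We show that the necessary condition is sufficient, and we address each of these points. The main tool is a linear system with a spectral parameter that couples two propagation equations. The equations of the subvariety are its compatibility conditions, its solution space is four-dimensional and symplectic, and the isothermic congruences are the Lagrangian planes of solutions. For large spectral parameter we find a Lagrangian plane whose s-embedding has no folds or branch points.

Several ingredients come from earlier work. The spinor description of s-embeddings is Chelkak's \cite{Che}, and the coupling in our system is the spider move that underlies Miquel dynamics \cite{Aff21,KLRR}. Bobenko and Suris \cite{BS} described S-isothermic nets by a Moutard equation. On part of the subvariety the equations reduce to Schramm's equation for the M\"obius invariants of orthogonal circle patterns \cite{Sch}. Our classification extends his reconstruction of such patterns from their invariants, and our spectral parameter is analogous to that of the Calapso transformation \cite{BHRS}. M\"obius invariant weights for circle patterns were introduced by Affolter \cite{Aff23}, and Affolter and M\"uhlhoff \cite{AM} recently extended them to general graphs and proved their $\mathrm{PO}(3,3)$ invariance. We identify weights of this kind on the Christoffel dual with the Ising weights. Finally, our counterexample has a continuous limit governed by the Airy equation, as do the circle packings of Bobenko and Hoffmann \cite{BH}.

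\subsection{Plan of the paper}

Section~\ref{sec:main} contains the definitions and theorems. In Section~\ref{sec:spinors} we describe null congruences by spinors, and in Section~\ref{sec:moutard} we characterize the isothermic ones by their radii. Section~\ref{sec:variety} treats the subvariety, Section~\ref{sec:linear} the linear system and the classification, and Section~\ref{sec:dual} the Christoffel dual. We construct locally proper s-embeddings in Section~\ref{sec:proper} and give the counterexample in Section~\ref{sec:obstr}.

\section{Main results}\label{sec:main}

We turn the lattice of \cite{I} by $45$ degrees. The \emph{white vertices} are the points $w=(m,n)\in\Z^2$, and the \emph{black vertices} are the faces $b$ of $\Z^2$. The four edges at $w$ are called $E,N,W,S$. Each white or black vertex has four diagonal neighbours of the other colour, called $NE,NW,SW,SE$. Lorentz space is $\Lor=\C\times\R$ with the quadratic form $|z|^2-h^2$.

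\begin{definition}
A \emph{null congruence} consists of an oriented timelike sphere with center $Z(w)$ for each white vertex, a point $P(b)$ for each black vertex, and an isotropic line for each edge. Adjacent spheres are in oriented contact, and the line of an edge lies on the two adjacent spheres and contains the two adjacent points. The congruence is \emph{isothermic} if the four centers around each face span a spacelike plane. It is \emph{generalized isothermic} if they span a spacelike or a timelike plane.
\end{definition}

We always assume that the four lines on a sphere are distinct and that adjacent centers have non-zero distance. We disregard a simultaneous reversal of all orientations. A congruence on a rectangle $\Lambda\subset\Z^2$ consists of the spheres at $w\in\Lambda$ and the incident lines and points. Conditions on faces are then imposed at the \emph{inner} faces, which have all four vertices in $\Lambda$.

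Let $z(w)$ and $z(b)$ be the projections of $Z(w)$ and $P(b)$ to $\C$. The points $z(b)$ form the \emph{s-embedding} of the congruence. It has one quad for each $w$, which is divided into four triangles with apex $z(w)$.

\begin{definition}
An s-embedding is \emph{locally proper} if all its triangles have the same orientation and the angles at each inner black vertex sum to $2\pi$. It is \emph{proper} if moreover the quads have disjoint interiors.
\end{definition}

The \emph{$X$-variable} at a white or black vertex $v$ is
\[
-\frac{(z(NE)-z(v))(z(SW)-z(v))}{(z(NW)-z(v))(z(SE)-z(v))}.
\]
For a function $X$ on the neighbours of $v$ we abbreviate
\[
\Phi X(v)=\frac{(1+X(NW))(1+X(SE))}{(1+X(NE)^{-1})(1+X(SW)^{-1})}.
\]
By \emph{weights} we mean a positive function $X$ on the white vertices. We extend it to a positive function on the black vertices, and define second weights $\tilde X$, by
\begin{align}
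X(b)^2&=\Phi X(b),\label{eq:ising}\\
X(w)\tilde X(w)&=\Phi X(w).\label{eq:mut}
\end{align}
A congruence \emph{has weights} $X$ if its $X$-variables agree with $X$.

\begin{definition}
The set $\I$ consists of the weights on $\Z^2$ such that, for all faces $b$,
\begin{equation}\label{eq:iso}
X(b)^2=\Phi\tilde X(b).
\end{equation}
\end{definition}

This is the positive part of the subvariety in \cite[Section 11.4]{I}, where it is shown to contain the weights of every isothermic congruence. Our first theorem is the converse.

\begin{theorem}\label{th:main}
For weights $X$ on $\Z^2$ the following are equivalent.
\begin{enumerate}
\item $X\in\I$.
\item There is a generalized isothermic congruence on $\Z^2$ with weights $X$.
\item On every finite rectangle there is an isothermic congruence with weights $X$ whose s-embedding is locally proper.
\end{enumerate}
\end{theorem}

Hence isothermic s-embeddings impose no further local equation or inequality on their weights. We can also list all congruences in (ii).

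\begin{theorem}\label{th:class}
Let $X\in\I$. There are four-dimensional real symplectic spaces $V_\lambda$, $\lambda\in\R\setminus\{0\}$, such that the generalized isothermic congruences on $\Z^2$ with weights $X$, up to similarity, are in bijection with the pairs $(\lambda,U)$, where $U\subset V_\lambda$ is an admissible Lagrangian plane. The Lagrangian planes that are not admissible form a countable union of algebraic hypersurfaces. Isothermic congruences have $\lambda>0$.

A generic non-Lagrangian plane in $V_\lambda$ defines a null congruence with weights $X$ in which the four centers around each face are not coplanar.
\end{theorem}

Thus the generalized isothermic congruences with given weights form a four-parameter family. The last statement shows that a null congruence with weights in $\I$ need not be isothermic, whatever these weights are. The three parameters in $U$ have the following meaning.

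\begin{theorem}\label{th:dual}
Fix $X\in\I$ and $\lambda$. The Christoffel duals of the congruences $(\lambda,U)$ are charts of a single net of spheres in the M\"obius quadric, where $U$ specifies the point at infinity. In particular, they are M\"obius equivalent. On the dual sphere at $w$, the lines of one ruling through the four contact points have cross-ratio $-X(w)$, and those of the other ruling have cross-ratio $-\tilde X(w)$.
\end{theorem}

Up to conventions, these cross-ratios are the conformal $X$-variables of \cite{Aff23} and \cite[Section 12.2]{I}. So the Ising weights of an isothermic congruence are M\"obius invariants of its dual.

Next we turn to the parametrization of the subvariety.

\begin{theorem}\label{th:rational}
The values of $X$ and $\tilde X$ on the two coordinate axes, together with the values of $X$ on the row and the column of faces through $(\frac12,\frac12)$, are free coordinates for Equations \eqref{eq:ising}--\eqref{eq:iso}. That is, all other variables of a solution in $\I$ are given by fixed rational functions of these values, and these functions satisfy the equations identically.
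\end{theorem}

One would like to have a proper s-embedding of the entire lattice in Theorem~\ref{th:main}. The last two theorems describe how much of this is true.

\begin{theorem}\label{th:periodic}
If $X\in\I$ is doubly periodic, then there is a locally proper isothermic s-embedding of $\Z^2$ with weights $X$.
\end{theorem}

\begin{theorem}\label{th:sharp}
For $\beta>0$ the weights $X(m,n)=e^{2\beta m}$ belong to $\I$.
\begin{enumerate}
\item For every $\beta$ there is a finite rectangle that has no proper isothermic s-embedding with these weights.
\item For all sufficiently small $\beta$, the lattice $\Z^2$ has no locally proper isothermic s-embedding with these weights.
\end{enumerate}
\end{theorem}

\begin{remark}
One case remains undecided. We do not know whether the planes in Theorem~\ref{th:main}~(ii) can always be made spacelike on all of $\Z^2$, if folds and branch points are allowed.
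\end{remark}

\section{Spinors and null congruences}\label{sec:spinors}

In this section we fix signs for the construction of \cite{Che}. For $a,b\in\C$ let
\[
[a,b]=\operatorname{Im}(\bar ab),\qquad a\cdot b=(ab,\operatorname{Re}(\bar ab))\in\Lor .
\]
The product is symmetric and real bilinear, and
\begin{equation}\label{eq:plucker}
\langle a\cdot b,c\cdot d\rangle=-[a,c][b,d]-[a,d][b,c],\qquad [a,c][b,d]=[a,b][c,d]+[a,d][b,c].
\end{equation}
The vectors $a\cdot a$ fill the future light cone, and $a\cdot\C$ is an isotropic plane for $a\ne0$. The group $\mathrm{GL}(2,\R)$, acting on $\C$, induces all linear similarities of $\Lor$ that preserve the time orientation.

Write $X(w)=\cot^2\theta_w$ with $\theta_w\in(0,\frac\pi2)$, and put $c_w=\cos\theta_w$, $s_w=\sin\theta_w$, $\eps_w=(-1)^{m+n}$. A function $\chi$ on the edges solves the \emph{propagation equation} if at every $w$
\begin{equation}\label{eq:prop}
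\binom{\chi_N}{\chi_S}=\begin{pmatrix}c&s\\-s&c\end{pmatrix}\binom{\chi_E}{\chi_W}.
\end{equation}
Let $e$ join $w$ to its right or upper neighbour $w'$, and let primes refer to $w'$. We define
\begin{equation}\label{eq:eta}
\eta_e=\begin{cases}c\chi_N-s'\chi_{N'}=s\chi_S+c'\chi_{S'}&e\text{ horizontal},\\
c\chi_E+s'\chi_{E'}=-s\chi_W+c'\chi_{W'}&e\text{ vertical}.\end{cases}
\end{equation}
In each line the two expressions agree by \eqref{eq:prop}. We call the bottom, right, top and left edges of a face $B,R,T,L$, and we number its vertices $SW,SE,NE,NW$ by $1,2,3,4$. Then $X(b)=c_1c_3/(s_2s_4)$, and
\begin{equation}\label{eq:M}
\binom{\eta_L}{\eta_R}=M\binom{\chi_B}{\chi_T},\qquad \binom{\eta_B}{\eta_T}=M^\top\binom{\chi_L}{\chi_R},\qquad M=\begin{pmatrix}c_1&s_4\\-s_2&c_3\end{pmatrix}.
\end{equation}

For a complex solution $\chi$ let
\begin{equation}\label{eq:rho}
\rho_w=cs[\chi_E,\chi_W]=c[\chi_E,\chi_N]=s[\chi_N,\chi_W]=c[\chi_W,\chi_S]=s[\chi_E,\chi_S].
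\end{equation}
Around a face this reads $\rho_1=c_1[\chi_B,\chi_L]$, $\rho_2=s_2[\chi_R,\chi_B]$, $\rho_3=c_3[\chi_T,\chi_R]$, $\rho_4=s_4[\chi_T,\chi_L]$. It follows that
\begin{equation}\label{eq:sum}
[\chi_e,\eta_e]=\pm(\rho_w+\rho_{w'}),
\end{equation}
with the upper sign for horizontal and the lower sign for vertical edges.

\begin{lemma}\label{lem:spinor}
Let $\chi$ be a complex solution with $\rho_w\neq0$ for all $w$ and $\rho_w+\rho_{w'}\ne0$ for all edges. Then
\begin{equation}\label{eq:cong}
\begin{aligned}
P(NE)-Z(w)&=\eps c\,\chi_E\cdot\chi_N,& P(NW)-Z(w)&=-\eps s\,\chi_N\cdot\chi_W,\\
P(SW)-Z(w)&=\eps c\,\chi_W\cdot\chi_S,& P(SE)-Z(w)&=\eps s\,\chi_E\cdot\chi_S
\end{aligned}
\end{equation}
defines a null congruence with weights $X$ and oriented radii $\eps_w\rho_w$, and
\begin{equation}\label{eq:dZ}
Z(w')-Z(w)=\eps_w\,\chi_e\cdot\eta_e .
\end{equation}
This gives a bijection between such solutions up to $\mathrm{GL}(2,\R)$ and null congruences with weights $X$ up to similarity.
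\end{lemma}

\begin{proof}
By \eqref{eq:prop}, the side of the quad at $w$ that belongs to an edge $e$ is $\eps_w\chi_e\cdot\chi_e$, when directed from $P(NW)$ or $P(SE)$ to $P(NE)$ or $P(SW)$. As $\eps$ alternates, the quads fit together. By \eqref{eq:plucker} their sides lie on the sphere of radius $|\rho_w|$ about $Z(w)$. Subtracting two instances of \eqref{eq:cong} gives \eqref{eq:dZ}. The squared length of this vector is $(\eps_w\rho_w-\eps_{w'}\rho_{w'})^2$, so adjacent spheres are in oriented contact. Substitution shows that the $X$-variables are $c^2/s^2$ and $c_1c_3/(s_2s_4)$.

Conversely, consider a null congruence with weights $X$. Its quads are skew and have isotropic sides, so their diagonals are orthogonal. By \cite[Section 11.2]{I}, the ratio of the squared lengths of the diagonals is $X(w)>0$. Hence both diagonals are spacelike, and the sides run alternately to the future and to the past. After a point reflection if necessary, the sides are $\eps_w\chi_e\cdot\chi_e$ as above, with each $\chi_e$ determined up to sign.

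The quad closes, so $\chi_E\cdot\chi_E+\chi_W\cdot\chi_W=\chi_N\cdot\chi_N+\chi_S\cdot\chi_S$. Therefore \eqref{eq:prop} holds with some orthogonal matrix without zero entries, and \eqref{eq:cong} holds with the corresponding entries. Each entry belongs to a \emph{corner}, that is, an incident pair $(w,b)$. Positivity of the $X$-variables says that the product of the four entries around each white or black vertex is negative, as it is in \eqref{eq:prop}. These vertices are the faces of the planar \emph{medial graph}, whose nodes are the edges of $\Z^2$ and whose links are the corners. So the signs of the $\chi_e$ can be chosen to give \eqref{eq:prop}, uniquely up to a global sign.
\end{proof}

For a face we put
\begin{equation}\label{eq:D}
D_b=[\chi_T,\chi_B][\chi_R,\chi_L]=\frac{\rho_1\rho_3}{c_1c_3}+\frac{\rho_2\rho_4}{s_2s_4},
\end{equation}
where the second equality is \eqref{eq:plucker}.

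\begin{lemma}\label{lem:locprop}
The s-embedding is locally proper if and only if, after conjugating $\chi$ if necessary, $\rho_w>0$ for all $w$ and $[\chi_T,\chi_B]>0$ for all inner faces. In this case $D_b>0$ and $[\chi_R,\chi_L]>0$.
\end{lemma}

\begin{proof}
The triangle at $w$ and $e$ has signed area $-\frac12\rho_w|\chi_e|^2$. Suppose that all $\rho_w$ are positive. The angles at $b$ are twice the angles between consecutive members of $\chi_T,\chi_R,\chi_B,\chi_L,-\chi_T$. These four half-angles lie in $(0,\pi)$ and sum to $\pi$ or $3\pi$. The sum is $\pi$ exactly if the first two add up to less than $\pi$, that is, if $[\chi_T,\chi_B]>0$. The last claim follows from \eqref{eq:D}.
\end{proof}

\section{The Moutard equation}\label{sec:moutard}

For a face let $p=X(b)/(1+X(b))$ and $q=1-p$, and for a complex solution let
\[
\mu_b=q(\rho_1+\rho_3)-p(\rho_2+\rho_4).
\]
We give the four corners of the face the positive numbers
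\[
a_1=p/c_1,\quad a_2=q/s_2,\quad a_3=p/c_3,\quad a_4=q/s_4,\qquad\text{so that}\quad M^{-\top}=\begin{pmatrix}a_1&a_4\\-a_2&a_3\end{pmatrix}.
\]
We claim that
\begin{equation}\label{eq:etabr}
\begin{aligned}
-a_1[\eta_B,\eta_L]&=\rho_1-\mu_b,& -a_2[\eta_R,\eta_B]&=\rho_2+\mu_b,\\
-a_3[\eta_T,\eta_R]&=\rho_3-\mu_b,& -a_4[\eta_T,\eta_L]&=\rho_4+\mu_b.
\end{aligned}
\end{equation}
Indeed, \eqref{eq:M} gives $[\eta_B,\eta_L]=-c_1(\rho_1+\rho_2+\rho_4)+s_2s_4\rho_3/c_3$, which is the first identity. The others follow by inserting $\chi_B=a_1\eta_L-a_2\eta_R$, $\chi_L=a_1\eta_B+a_4\eta_T$ and $\chi_T=a_4\eta_L+a_3\eta_R$ into \eqref{eq:sum}.

\begin{lemma}\label{lem:moutard}
The centers around $b$ span a non-isotropic plane if and only if $D_b\ne0$ and $\mu_b=0$. This plane is spacelike if and only if $D_b>0$. If $D_b\neq0$ and $\mu_b\ne0$, the centers are not coplanar.
\end{lemma}

\begin{proof}
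The vectors $d_i=\eps_1(P(b)-Z_i)$ are
\[
d_1=c_1\chi_B\cdot\chi_L,\quad d_2=s_2\chi_R\cdot\chi_B,\quad d_3=c_3\chi_T\cdot\chi_R,\quad d_4=-s_4\chi_T\cdot\chi_L .
\]
If $D_b=0$, they lie in the isotropic plane $\chi_B\cdot\C$ or $\chi_L\cdot\C$. If $D_b\ne0$, they span both $\chi_B\cdot\C$ and $\chi_T\cdot\C$, hence all of $\Lor$, and so they satisfy exactly one linear relation. The identities
\[
[\chi_T,\chi_R]\chi_B=[\chi_T,\chi_B]\chi_R-[\chi_R,\chi_B]\chi_T,\qquad
[\chi_B,\chi_L]\chi_T=[\chi_T,\chi_L]\chi_B-[\chi_T,\chi_B]\chi_L,
\]
multiplied by $\chi_L$ and $\chi_R$ respectively and added, show that this relation is
\[
q(\rho_3d_1+\rho_1d_3)-p(\rho_4d_2+\rho_2d_4)=0.
\]
The centers are coplanar exactly if its coefficients sum to zero, that is, if $\mu_b=0$. In that case, by \eqref{eq:plucker} and \eqref{eq:etabr}, the Gram determinant of the edge vectors $\chi_B\cdot\eta_B$ and $\chi_L\cdot\eta_L$ is
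\[
-4[\chi_B,\chi_L][\eta_B,\eta_L][\chi_B,\eta_L][\eta_B,\chi_L]=4s_2s_4\rho_1^2D_b/p.\qedhere
\]
\end{proof}

In particular, a locally proper s-embedding is isothermic if and only if its inradii satisfy the Moutard equation $\rho_1+\rho_3=X(b)(\rho_2+\rho_4)$.

\section{The isothermic subvariety}\label{sec:variety}

Let $\tilde\theta$ be a second set of angles. At a white vertex we collect the numbers of its four corners in the matrix
\[
A=\begin{pmatrix}a_{NE}&a_{NW}\\-a_{SE}&a_{SW}\end{pmatrix}.
\]
A \emph{gauge} is a positive function $G$ on the edges such that at every $w$
\begin{equation}\label{eq:gauge}
\begin{pmatrix}\tilde c&\tilde s\\-\tilde s&\tilde c\end{pmatrix}=\diag(G_N,G_S)\,A\,\diag(G_E,G_W).
\end{equation}
Grouped by faces, the same equations read
\begin{equation}\label{eq:gaugeM}
\tilde M=\diag(G_L,G_R)\,M^{-\top}\diag(G_B,G_T).
\end{equation}

\begin{lemma}\label{lem:gauge}
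A gauge exists if and only if $\tilde X=\cot^2\tilde\theta$ satisfies \eqref{eq:mut} and \eqref{eq:iso}. It is unique up to multiplication by $t>0$ on horizontal and by $1/t$ on vertical edges.
\end{lemma}

\begin{proof}
Equation \eqref{eq:gauge} prescribes $G_eG_{e'}$ on each link of the medial graph, which is planar, connected and bipartite. This gives the uniqueness. It also shows that a solution exists exactly if the alternating product of the prescribed values around each face of the medial graph is $1$. Around $w$ this condition is $X\tilde X=p_{NE}p_{SW}/(q_{NW}q_{SE})$, which is \eqref{eq:mut}. Around $b$ it is $\tilde c_1\tilde c_3/(\tilde s_2\tilde s_4)=X(b)$, which is \eqref{eq:iso}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rational}]
Each of the equations \eqref{eq:ising}--\eqref{eq:iso} at a vertex $v$ can be solved rationally for the variable at any one neighbour of $v$. We solve it for the neighbour farthest from $(\frac14,\frac14)$. This matches the faces bijectively with the white vertices off the axes, and the white vertices bijectively with the faces off the given row and column. Hence each variable that is not a coordinate is determined by exactly one equation, and each equation is used once. All other variables in that equation are strictly closer to $(\frac14,\frac14)$, so the recursion is well founded. No denominator vanishes for a positive solution. Since $X=\tilde X=1$ is a positive solution, no denominator vanishes identically.
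\end{proof}

\section{The linear system}\label{sec:linear}

Let $X\in\I$ and fix a gauge $G$. Write $\lambda=\sigma t^2$ with $\sigma=\pm1$ and $t>0$. Let $H$ be the gauge that equals $tG$ on horizontal and $G/t$ on vertical edges.

\begin{definition}
The space $V_\lambda$ consists of the real pairs $(\chi,\tc)$ such that $\chi$ and $\tc$ solve the propagation equations for $\theta$ and $\tilde\theta$ respectively, and
\begin{equation}\label{eq:L}
\eta_e=H_e\tc_e\quad(e\text{ horizontal}),\qquad \eta_e=-\sigma H_e\tc_e\quad(e\text{ vertical}).
\end{equation}
\end{definition}

By \eqref{eq:M} and \eqref{eq:gaugeM}, the four equations \eqref{eq:L} around a face are equivalent to the four equations
\begin{equation}\label{eq:Lt}
\tilde\eta_e=-\sigma H_e\chi_e\quad(e\text{ horizontal}),\qquad \tilde\eta_e=H_e\chi_e\quad(e\text{ vertical}).
\end{equation}

\begin{lemma}\label{lem:flat}
For every $w$, the values $\chi_E,\chi_W,\tc_E,\tc_W$ are linear coordinates on $V_\lambda$.
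\end{lemma}

\begin{proof}
Attach to each white vertex the solutions of the two propagation equations on its four edges, and to each face the solutions of \eqref{eq:L} on its four edges. In both cases the values of $(\chi,\tc)$ on the two edges of any corner are coordinates. This defines a connection of rank four on the incidence graph of white and black vertices, and $V_\lambda$ is its space of parallel sections.

The cells of this planar graph correspond to the edges $e$. Transport around $e$ keeps $\chi_e$ and $\tc_e$ fixed. It links the values of $\chi$ on the four neighbouring edges by four equations: the two propagation equations that express $\chi_e$, and the two expressions \eqref{eq:eta} for $\eta_e$, whose value is prescribed by \eqref{eq:L}. Any three of these imply the fourth. By \eqref{eq:Lt} the same holds for $\tc$. Hence the connection is flat.
\end{proof}

We regard two elements of $V_\lambda$ as the real and imaginary parts of a complex solution. Then $\rho_w$, $\tilde\rho_w$ and $\mu_b$ become alternating forms on $V_\lambda$. By \eqref{eq:etabr}, \eqref{eq:gaugeM} and \eqref{eq:L}, we have $\sigma\tilde\rho_i=\rho_i-\mu_b$ for $i=1,3$ and $\sigma\tilde\rho_i=\rho_i+\mu_b$ for $i=2,4$. Therefore
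\begin{equation}\label{eq:omega}
\omega=\eps_w(\rho_w-\sigma\tilde\rho_w)=\eps_w\bigl(cs\,\chi_E\wedge\chi_W-\sigma\tilde c\tilde s\,\tc_E\wedge\tc_W\bigr)
\end{equation}
does not depend on $w$, and $\mu_b=\pm\omega$ for every face. By Lemma~\ref{lem:flat}, $\omega$ is symplectic. So the radii of a plane in $V_\lambda$ satisfy the Moutard equation exactly if the plane is Lagrangian.

The next lemma shows that all solutions of the Moutard equation arise in this way. It does not assume $X\in\I$.

\begin{lemma}\label{lem:converse}
Let $\chi$ be a complex solution of \eqref{eq:prop} on a rectangle, with $\rho_w\ne0$ at all vertices and $\mu_b=0$ at all inner faces. Then on the interior vertices of the rectangle there are unique angles $\tilde\theta$, a gauge $H$, a sign $\sigma$ and a solution $\tc$ of the propagation equation for $\tilde\theta$ such that \eqref{eq:L} holds.
\end{lemma}

\begin{proof}
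At an interior vertex define
\[
\binom{\xi_N}{\xi_S}=A\binom{\eta_E}{\eta_W},\qquad \binom{\xi_E}{\xi_W}=A^\top\binom{\eta_N}{\eta_S}.
\]
The two ends of an edge give the same value $\xi_e$. To see this, invert \eqref{eq:M} in the two faces at $e$ and equate the two expressions for $\chi_e$. By \eqref{eq:etabr},
\[
a_{NE}[\eta_E,\eta_N]=a_{NW}[\eta_N,\eta_W]=a_{SW}[\eta_W,\eta_S]=a_{SE}[\eta_E,\eta_S]=-\rho_w .
\]
It follows that $[\eta_e,\xi_e]=0$ on all four edges, so $\xi_e=\kappa_e\eta_e$ with real $\kappa_e$. It also follows from \eqref{eq:plucker} that $[\eta_E,\eta_W][\eta_N,\eta_S]>0$. As $A$ is invertible, no $\kappa_e$ vanishes, and
\[
\diag(\kappa_E,\kappa_W)=A^\top\diag(\kappa_N,\kappa_S)^{-1}A .
\]
The off-diagonal entry shows that $\kappa_N$ and $\kappa_S$ have the same sign. The diagonal entries show that $\kappa_E$ and $\kappa_W$ have this sign too. Hence $\kappa_e=-\sigma H_e^{-2}$ with $H>0$ and one global sign $\sigma$.

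The last display now says that $\diag(H_N,H_S)A\diag(H_E,H_W)$ is orthogonal. In view of the signs of its entries, it has the form \eqref{eq:gauge} with some $\tilde\theta\in(0,\frac\pi2)$. Define $\tc$ by \eqref{eq:L}. Then the equations $\xi_e=\kappa_e\eta_e$ for $e=N,S$ are the propagation equation for $\tc$. Conversely, any data as in the lemma give $\xi_e=-\sigma H_e^{-2}\eta_e$, which proves uniqueness.
\end{proof}

From now on we write $\pi_{ef}=[\chi_e,\tc_f]$. By \eqref{eq:sum} and \eqref{eq:L},
\begin{equation}\label{eq:pi}
\rho_w+\rho_{w'}=H_e\pi_{ee}\quad(e\text{ horizontal}),\qquad \rho_w+\rho_{w'}=\sigma H_e\pi_{ee}\quad(e\text{ vertical}).
\end{equation}

\begin{lemma}\label{lem:sign}
In Lemma~\ref{lem:converse}, if $D_b>0$ at the four faces around an interior vertex $w$, then $\sigma=1$.
\end{lemma}

\begin{proof}
From $\mu_b=0$ we get $p(\rho_1+\rho_2)(\rho_1+\rho_4)=\rho_1^2+q\rho_1\rho_3+p\rho_2\rho_4$, which is positive by \eqref{eq:D}. The other corners are analogous. So the four sums $\rho_w+\rho_{w'}$ at $w$ have the same sign, and after conjugation they are positive.

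Suppose $\sigma=-1$. Then $\pi_{EE},\pi_{WW}>0$ and $\pi_{NN},\pi_{SS}<0$. Moreover $\tilde\rho_w=-\rho_w$, so
\[
\pi_{EE}\pi_{WW}-\pi_{EW}\pi_{WE}=[\chi_E,\chi_W][\tc_E,\tc_W]<0 .
\]
Thus $\pi_{EW}$ and $\pi_{WE}$ have the same sign. Expanding by the propagation equations gives $\pi_{NN}>0$ if this sign is positive, and $\pi_{SS}>0$ if it is negative. This is a contradiction.
\end{proof}

We call a plane $U\subset V_\lambda$ \emph{admissible} if none of the forms $\rho_w$, $\pi_{ee}$, $[\chi_T,\chi_B]$, $[\chi_R,\chi_L]$ vanishes on it.

\begin{proof}[Proof of Theorem~\ref{th:class}]
By \eqref{eq:pi} and Lemma~\ref{lem:spinor}, an admissible plane defines a null congruence with weights $X$, up to similarity. By Lemma~\ref{lem:moutard}, it is generalized isothermic if the plane is Lagrangian, and otherwise no four centers around a face are coplanar. Conversely, by Lemmas~\ref{lem:spinor}, \ref{lem:moutard}, \ref{lem:converse} and \ref{lem:gauge}, every generalized isothermic congruence with weights $X$ comes from exactly one pair $(\lambda,U)$. The claim on the sign of $\lambda$ is Lemma~\ref{lem:sign}.

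Each form in the definition of admissibility is the wedge product of two independent covectors, by the proof of Lemma~\ref{lem:flat}. So it is not a multiple of $\omega$. A form that vanishes on all Lagrangian planes is a multiple of $\omega$. Hence each of these countably many forms cuts out a proper hypersurface, both in the Lagrangian Grassmannian and in the full Grassmannian. Their union has measure zero.
\end{proof}

This also proves that (i) implies (ii) in Theorem~\ref{th:main}. By Lemmas~\ref{lem:spinor}, \ref{lem:moutard}, \ref{lem:converse} and \ref{lem:gauge}, each of (ii) and (iii) implies (i). The remaining implication is proved in Section~\ref{sec:proper}.

\section{Christoffel dual}\label{sec:dual}

The Christoffel dual \cite[Section 10]{I} has radii $1/|\rho_w|$ and centers given by
\begin{equation}\label{eq:dual}
Z^*(w')-Z^*(w)=\mp\frac{Z(w')-Z(w)}{\rho_w\rho_{w'}},
\end{equation}
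with the upper sign on horizontal and the lower sign on vertical edges. We use the same formula for generalized isothermic congruences.

We also use the symplectic model of Lorentz M\"obius geometry \cite{BCDGM}. The Lagrangian planes of a four-dimensional symplectic space form the M\"obius quadric, and symplectic maps act as M\"obius transformations. The isotropic lines are the pencils of Lagrangian planes through a vector.

\begin{proof}[Proof of Theorem~\ref{th:dual}]
Let $\mathbf x_e,\tilde{\mathbf x}_e\in V_\lambda^*$ be the evaluations of $\chi,\tc$ at $e$. Let $\Omega$ be the symplectic form on $V_\lambda^*$ dual to \eqref{eq:omega}, normalized by $\Omega(\mathbf x_E,\mathbf x_W)=2\eps_w/(cs)$. The planes $\Pi_w=\operatorname{span}(\mathbf x_E,\mathbf x_W)$ and $\tilde\Pi_w=\operatorname{span}(\tilde{\mathbf x}_E,\tilde{\mathbf x}_W)$ are $\Omega$-orthogonal complements. Let $\Sigma_w$ be the set of Lagrangian planes that meet $\Pi_w$ non-trivially. This set does not depend on $U$.

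Evaluation on a basis of $U$ is a map $x\colon V_\lambda^*\to\C$ with Lagrangian kernel, and it sends $\mathbf x_e$ to $\chi_e$. Complete it to coordinates $(x,y)\in\C\times\C$ in which $\Omega=[x,y']+[y,x']$. On the graph of a real linear map $Y$ we have $\Omega=\operatorname{tr}Y\,[x,x']$. So the Lagrangian planes transversal to the kernel are the graphs of traceless maps. We identify these maps with $\Lor$ by sending $a\cdot b$ to $[a,\,\cdot\,]b+[b,\,\cdot\,]a$, and then the quadratic form is $-\det$. This is the chart of the M\"obius quadric with the annihilator of $U$ at infinity.

Since $\rho_w\ne0$, the plane $\Pi_w$ is the graph of $Y_w+r_w$, where $Y_w$ is traceless and $r_w=\eps_w/\rho_w$. Its complement $\tilde\Pi_w$ is the graph of $Y_w-r_w$. In this chart $\Sigma_w$ has the equation $\det(Y-Y_w-r_w)=0$, so it is the timelike sphere with center $Y_w$ and radius $|r_w|$.

For an edge $e$ we have $\mathbf x_e\in\Pi_w\cap\Pi_{w'}$ and $\tilde{\mathbf x}_e\in\tilde\Pi_w\cap\tilde\Pi_{w'}$. Hence $Y_{w'}-Y_w$ has the independent eigenvectors $\chi_e$ and $\eta_e$, and the eigenvalue of $\chi_e$ is
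\[
r_w-r_{w'}=\eps_w\frac{\rho_w+\rho_{w'}}{\rho_w\rho_{w'}} .
\]
By \eqref{eq:dZ} and \eqref{eq:sum}, the traceless map $Z(w')-Z(w)$ has the same eigenvectors, and there the eigenvalue of $\chi_e$ is $\mp\eps_w(\rho_w+\rho_{w'})$. Thus $Y_w$ satisfies \eqref{eq:dual}, and the spheres $\Sigma_w$ form the Christoffel dual.

The two rulings of $\Sigma_w$ are the projective lines of $\Pi_w$ and $\tilde\Pi_w$, and the contact point at $e$ is $\operatorname{span}(\mathbf x_e,\tilde{\mathbf x}_e)$. By \eqref{eq:prop}, the cross-ratio in the first ruling is
\[
\frac{(\mathbf x_N\wedge\mathbf x_W)(\mathbf x_S\wedge\mathbf x_E)}{(\mathbf x_W\wedge\mathbf x_S)(\mathbf x_E\wedge\mathbf x_N)}=-\frac{c^2}{s^2}=-X(w).
\]
In the second ruling it is $-\tilde X(w)$ for the same reason.
\end{proof}

\section{Locally proper s-embeddings}\label{sec:proper}

From now on $\sigma=1$. Equations \eqref{eq:eta}, \eqref{eq:L} and \eqref{eq:Lt} give the following formulas for a step from $w$ to $w'$, where $H$ is taken on the connecting edge. For a step to the right, $\chi_{W'}=\chi_E$, $\tc_{W'}=\tc_E$ and
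\begin{equation}\label{eq:right}
\begin{aligned}
c's'\chi_{E'}&=-H\tc_E+(c^2-s'^2)\chi_E+cs\,\chi_W,\\
\tilde c'\tilde s'\tc_{E'}&=H\chi_E+(\tilde c^2-\tilde s'^2)\tc_E+\tilde c\tilde s\,\tc_W .
\end{aligned}
\end{equation}
For a step upwards,
\begin{equation}\label{eq:up}
\begin{aligned}
s'\chi_{E'}&=-c\chi_E-H\tc_N,& c'\chi_{W'}&=s\chi_W-H\tc_N,\\
\tilde s'\tc_{E'}&=-\tilde c\tc_E+H\chi_N,& \tilde c'\tc_{W'}&=\tilde s\tc_W+H\chi_N .
\end{aligned}
\end{equation}
If a complex solution has $\pi_{EE}\neq0$ at $w$, then its \emph{slope} at $w$ is the real matrix $F_w$ with
\[
\binom{\chi_W}{\tc_W}=F_w\binom{\chi_E}{\tc_E}.
\]
We work on a finite part of the lattice, or on all of it if $X$ and $G$ are doubly periodic. Then all coefficients except $t$ are bounded and bounded away from zero. Estimates refer to $t\to\infty$ and are uniform in $w$.

\begin{lemma}\label{lem:slope}
Let $\|F_w\|\le C$, and let $t$ be large in terms of $C$. Then the slope exists at the right, upper and lower neighbours $w'$ of $w$, and $\pi_{EE}$ has the same sign there as at $w$. At the upper and lower neighbours $F_{w'}=O(\|F_w\|+1/t)$. At the right neighbour
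\begin{equation}\label{eq:slope}
F_{w'}=\frac1H\begin{pmatrix}0&\tilde c'\tilde s'\\-c's'&0\end{pmatrix}+O(t^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{eq:right}, the vector $(\chi_E,\tc_E)$ is multiplied by $HJ+O(1)$, where $J^{-1}$ is the matrix in \eqref{eq:slope}. We have $\det J>0$ and $F_{w'}=(HJ+O(1))^{-1}$. In \eqref{eq:up} we have $H=O(1/t)$, so the transfer matrix and its inverse are diagonal up to $O(1/t)$. The diagonal entries that belong to $\chi_E$ and $\tc_E$ are both negative.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $t$ be large, and let $U$ be a Lagrangian plane with $\|F_w\|\le1$ on a rectangle and on the column to its left. Then $U$ defines an isothermic congruence on the rectangle with locally proper s-embedding.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:slope}, we may assume $\pi_{EE}>0$ throughout, and \eqref{eq:slope} holds at every vertex of the rectangle. Hence $\rho_w=cs\,(F_w)_{12}\,\pi_{EE}>0$. For the face $NE$ of $w$, Equation \eqref{eq:up} gives
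\[
s'[\chi_T,\chi_B]=H\pi_{EN}=H(\tilde c+\tilde s(F_w)_{22})\pi_{EE}>0 .
\]
The claim follows from Lemmas~\ref{lem:locprop} and \ref{lem:moutard}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
Let $X\in\I$ and fix a finite rectangle. Choose a vertex $w_0$ in the column to its left, and let $U$ be the plane on which $\chi_W=\tc_W=0$ at $w_0$. It is Lagrangian by \eqref{eq:omega}, and $F_{w_0}=0$. Finitely many vertical steps give $F_w=O(1/t)$ on this column, and steps to the right give the same on the rectangle. Now Lemma~\ref{lem:cone} yields (iii).
\end{proof}

\begin{remark}
The argument is local. Suppose that weights are given only on a finite rectangle, and satisfy \eqref{eq:iso} wherever it is defined. Then the same proof realizes them on the rectangle with its two outer layers removed.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:periodic}]
We first show that $G$ is periodic. Choose a rectangular fundamental domain. By Lemma~\ref{lem:gauge}, translation by a period multiplies $G$ by a constant on horizontal edges and by its inverse on vertical edges. By \eqref{eq:gauge},
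\[
\frac{G_E}{G_W}=\sqrt{X\tilde X}\,\frac{q_{NW}}{p_{NE}},\qquad \frac{G_N}{G_S}=\sqrt{X\tilde X}\,\frac{q_{SE}}{p_{NE}} .
\]
Over the fundamental domain $\prod X(b)=\prod X(w)=\prod\tilde X(w)$, by \eqref{eq:ising} and \eqref{eq:iso}. So both ratios have product $1$, and the constants equal $1$.

Fix a large $t$. By Lemma~\ref{lem:slope}, the bound $\|F\|\le1$ is preserved by a step to the right, and also by a step to the right followed by one vertical step. Let $U_k$ be the Lagrangian plane with slope $0$ at $(-k,0)$. Then $\|F_{(m,n)}\|\le1$ whenever $|n|\le m+k$. In the coordinates of Lemma~\ref{lem:flat} this is a closed condition on the plane. Hence a subsequential limit of the $U_k$ is a Lagrangian plane with $\|F_w\|\le1$ for all $w$, and Lemma~\ref{lem:cone} applies.
\end{proof}

For example, the weights $X(w)=X_0^{\eps_w}$ of the homogeneous isotropic Ising model have $X(b)=1$ and $\tilde X=1/X$. So Theorem~\ref{th:periodic} applies to this model at every temperature.

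\section{Obstructions}\label{sec:obstr}

Let $X(m,n)=e^{2\beta m}$. Then $X(b)=e^{\beta(2m+1)}$ on the faces between the columns $m$ and $m+1$, and \eqref{eq:mut} gives $\tilde X=X$. Hence $X\in\I$. Substitution into \eqref{eq:gauge} shows that the gauges are
\begin{equation}\label{eq:airyH}
H_E(m,n)=te^{\beta n}\cosh\beta(m+\tfrac12),\qquad H_N(m,n)=\frac{e^{-\beta(n+1/2)}}{t\cosh\beta m}.
\end{equation}

\subsection{Proper s-embeddings}

The following lemma holds for all weights. It plays the role of the Kraus--Nehari bound for the Schwarzian derivative of a univalent function.

\begin{lemma}\label{lem:nehari}
Fix weights on the square $|m|,|n|\le4$. There is a constant $C$ such that the gauge of every proper isothermic s-embedding with these weights satisfies $1/C\le H_E(0,0)\le C$.
\end{lemma}

\begin{proof}
The gauge is given by Lemma~\ref{lem:converse}, and $\sigma=1$ by Lemma~\ref{lem:sign}. Suppose there is a sequence of proper s-embeddings with $t\to\infty$ or $t\to0$.

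The half-turn and the reflection $(m,n)\mapsto(n,m)$ of the lattice carry solutions to solutions for the transported weights and gauge. For this one multiplies $\chi$ and $\tc$ by $\eps_w$ on the edges $E,N$ of each $w$, and for the reflection one also changes the sign of $\tc$. The reflection exchanges horizontal and vertical edges, and the half-turn exchanges $E$ and $W$. So we may assume that $t\to\infty$, that all $\rho_w$ are positive, and that $0<\pi_{WW}\le\pi_{EE}$ at the origin.

\emph{The slope $F$ at the origin is bounded.} By \eqref{eq:L}, the inequalities $[\chi_T,\chi_B]>0$ and $[\chi_R,\chi_L]>0$ at the faces $NE$ and $SE$ say that $\pi_{EN},\pi_{NE}>0$ and $\pi_{ES},\pi_{SE}<0$. After division by $\pi_{EE}$ these become
\[
-\tilde c/\tilde s<F_{22}<\tilde s/\tilde c,\qquad -c/s<F_{11}<s/c .
\]
Moreover $\det F=\pi_{WW}/\pi_{EE}\le1$, and $\rho=\tilde\rho$ gives $csF_{12}=-\tilde c\tilde sF_{21}$. So $F_{12}$ and $F_{21}$ are bounded as well. By Lemma~\ref{lem:slope}, the slope is $O(1/t)$ at $(1,n)$, and \eqref{eq:slope} holds at $(2,n)$, for $0\le n\le3$.

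\emph{A limit configuration.} Apply a similarity such that $\chi_E=1$ and $\tc_E=it$ at $(2,0)$, and such that one corner of this quad is the origin. Put $\phi=\tc_E/t$. By \eqref{eq:slope} and \eqref{eq:up}, at the vertices $(2,n)$ we have inductively
\begin{gather*}
\chi_W=\tilde c\tilde s\,\phi/G_W+o(1),\qquad \tc_W=o(1),\\
\tilde s'\phi'=-\tilde c\,\phi+o(1),\qquad s'\chi_{E'}=-c\chi_E-G_N\tilde c\,\phi+o(1).
\end{gather*}
So $\chi_E$ and $\chi_W$ converge for $0\le n\le3$. In the limit $\chi_W$ is imaginary, $(-1)^n\operatorname{Im}\chi_W>0$ and $(-1)^n\operatorname{Re}\chi_E>0$. Thus the four quads in $\Lor$ converge to quads with $\rho>0$, whose $W$-sides are consecutive segments of one isotropic line, traversed in alternating directions.

Let $l_0,\dots,l_3$ be the lengths of these segments in an affine parameter. We have $l_1<l_0+l_2$ or $l_2<l_1+l_3$, so the segments $n$ and $n+2$ overlap in an interval for $n=0$ or $n=1$. The two corresponding centers lie in the isotropic plane through the line. They lie on the same side of the line, since by \eqref{eq:cong} the side is determined by the sign of $\eps_w\rho_w$. Hence the two triangles spanned by these centers and segments have a common interior point $K$.

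\emph{The overlap persists in every projection.} Consider either of the two limit quads, and place its center at $0$. Its vertices satisfy $\langle P,P'\rangle\le\rho^2$, because the sides are isotropic and the diagonals are spacelike. By bilinearity the same holds for any two boundary points. Since $K$ is $\tau$ times a boundary point with $0\le\tau<1$, its squared distance from every boundary point is at least $(1-\tau)^2\rho^2>0$. Also, the projection of the boundary to $\C$ winds once around the projection of $K$.

Positivity of the distances and the winding number persist for large $t$. No timelike line through $K$ then meets the boundary, so the winding number is the same for projection along every timelike direction. One of these projections gives the original s-embedding, up to an affine map. So two of its quads overlap, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}~(i)]
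The weights do not depend on $n$. Hence one constant $C$ in Lemma~\ref{lem:nehari} serves for the squares centered at all $(0,n)$. For a proper isothermic s-embedding of $[-4,4]\times[-4,k+4]$, Equation \eqref{eq:airyH} gives $e^{\beta k}=H_E(0,k)/H_E(0,0)\le C^2$. This fails for large $k$.
\end{proof}

\subsection{The entire lattice}

\begin{proof}[Proof of Theorem~\ref{th:sharp}~(ii)]
Suppose that such s-embeddings exist for a sequence $\beta=\delta^3\to0$. They have $\sigma=1$, and we may assume $\rho_w>0$. After a vertical translation, $1\le t\le e^\beta$ in \eqref{eq:airyH}.

Let $\psi=\frac12(\chi-i\tc)$. By \eqref{eq:pi} we have $|\psi_e|^2-|\chi_e-\psi_e|^2=\pi_{ee}>0$. Hence
\begin{equation}\label{eq:arg}
\psi_e\neq0,\qquad |\Arg(\chi_e/\psi_e)|<\pi/2 .
\end{equation}
Since $\tilde\theta=\theta$, Equations \eqref{eq:L} and \eqref{eq:Lt} show that $(\psi,i\psi)$ also solves the linear system. Let $\chi^0_E=(-i)^{m+n}$ and $\chi_N^0=e^{i\pi/4}(-i)^{m+n}$ be the spinor of the square grid, and put $f=\psi/\chi^0$.

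\emph{Convergence to an Airy function.} With $x=e^{\beta m}$, Equations \eqref{eq:right} and \eqref{eq:up} become
\begin{gather*}
c's'f_{E'}+cs\,f_W=\bigl(H_E+i(c^2-s'^2)\bigr)f_E\qquad\text{(right)},\\
f_{E'}=x(H_N-i)f_E+iH_Nf_W,\qquad f_{W'}=-iH_Nf_E+x^{-1}(H_N+i)f_W\qquad\text{(up)}.
\end{gather*}
Let $\zeta=\delta(m-in)$ range over a bounded set. Up to errors $O(\delta^3)$ we have
\[
cs=c's'=\tfrac12,\quad c^2-s'^2=\beta m,\quad x=1+\beta m,\quad H_E=1+\beta n,\quad H_N=1-\beta n .
\]
Put $g=(f_E-f_W)/\delta$. Then a step $\Delta\zeta=\delta$ or $\Delta\zeta=-i\delta$ multiplies the vector $(f_E,g)$ by
\[
\begin{pmatrix}1&0\\0&1\end{pmatrix}+\Delta\zeta\begin{pmatrix}0&1\\2i\zeta&0\end{pmatrix}+O(\delta^2).
\]
This is an Euler scheme for $y''=2i\zeta y$. Scale the solution such that $|f_E|+|g|=1$ at the origin. Along a subsequence, $f_E$ and $f_W$ then converge locally uniformly to an entire solution $y\not\equiv0$, and so does $f_N=e^{-i\pi/4}(cf_E+isf_W)$.

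The function $y$ has order at most $3/2$. If it had no zeros, Hadamard's theorem would give $y=e^{a\zeta+b}$, which is not a solution. So there is a circle on which $y\ne0$ and along which $y$ has non-zero winding number.

\emph{The winding number vanishes.} For a link $(e,e')$ of the medial graph let
\[
d(e,e')=\Arg(\chi_{e'}/\chi_e)-\Arg(\chi^0_{e'}/\chi^0_e).
\]
The two terms have the same sign by \eqref{eq:rho}, and the second is $\pm\frac\pi4$ or $\pm\frac{3\pi}4$. So $|d|<\frac{3\pi}4$. By local properness, $\chi_E,\chi_N,\chi_W,\chi_S$ lie in this order in an open half-plane, and so do $\chi_T,\chi_R,\chi_B,\chi_L$. The same is true for $\chi^0$. Hence $d$ sums to zero around every face of the medial graph, and therefore along every closed path.

Take a closed path that approximates the circle. Modulo $2\pi$,
\[
d(e,e')=\Arg(f_{e'}/f_e)+\Arg(\chi_{e'}/\psi_{e'})-\Arg(\chi_e/\psi_e).
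\]
The first term on the right tends to zero uniformly. By \eqref{eq:arg}, the two sides differ by less than $\frac{7\pi}4+o(1)$, so they are equal for small $\delta$. Summing along the path shows that the winding number of $y$ is zero. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aff21} N.~C. Affolter, \emph{Miquel dynamics, Clifford lattices and the dimer model}, Lett. Math. Phys. 111 (2021).

\bibitem{Aff23} N.~C. Affolter, \emph{M\"obius invariant Y-systems (cluster structures) for Miquel dynamics}, arXiv:2312.07367.

\bibitem{I} N.~C. Affolter, F.~Dellinger, C.~M\"uller, D.~Polly, N.~Smeenk, \emph{Discrete Lorentz surfaces and s-embeddings I: isothermic surfaces}, J. Geom. Phys. 213 (2025), 105482. Section numbers refer to arXiv:2410.11575.

\bibitem{II} N.~C. Affolter, F.~Dellinger, C.~M\"uller, D.~Polly, N.~Smeenk, \emph{Discrete Lorentz surfaces and s-embeddings II: maximal surfaces}, arXiv:2411.19055.

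\bibitem{AM} N.~C. Affolter, L.~M\"uhlhoff, \emph{M\"obius invariant dimers and Miquel dynamics}, arXiv:2609.07485.

\bibitem{BCDGM} T.~Barbot, V.~Charette, T.~Drumm, W.~M. Goldman, K.~Melnick, \emph{A primer on the (2+1) Einstein universe}, in: Recent developments in pseudo-Riemannian geometry, EMS, 2008.

\bibitem{BH} A.~I. Bobenko, T.~Hoffmann, \emph{Conformally symmetric circle packings: a generalization of Doyle spirals}, Experiment. Math. 10 (2001).

\bibitem{BHS} A.~I. Bobenko, T.~Hoffmann, B.~A. Springborn, \emph{Minimal surfaces from circle patterns: geometry from combinatorics}, Ann. of Math. 164 (2006).

\bibitem{BP} A.~I. Bobenko, U.~Pinkall, \emph{Discretization of surfaces and integrable systems}, in: Discrete integrable geometry and physics, Oxford University Press, 1999.

\bibitem{BS} A.~I. Bobenko, Yu.~B. Suris, \emph{Isothermic surfaces in sphere geometries as Moutard nets}, Proc. R. Soc. A 463 (2007).

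\bibitem{BHRS} F.~Burstall, U.~Hertrich-Jeromin, W.~Rossman, S.~Santos, \emph{Discrete surfaces of constant mean curvature}, arXiv:0804.2707.

\bibitem{Che} D.~Chelkak, \emph{Ising model and s-embeddings of planar graphs}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024).

\bibitem{KLRR} R.~Kenyon, W.~Y. Lam, S.~Ramassamy, M.~Russkikh, \emph{Dimers and circle patterns}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).

\bibitem{Sch} O.~Schramm, \emph{Circle patterns with the combinatorics of the square grid}, Duke Math. J. 86 (1997).

\end{thebibliography}

\end{document}
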